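# A DIRECT PROOF OF THE WELL-POSEDNESS OF THE PLASMA-VACUUM INTERFACE PROBLEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free interface between an ideal compressible plasma and a vacuum whose magnetic field solves the div-curl system and is driven by a surface current on the outer wall. Secchi and Trakhinin proved that this problem has a unique local solution in anisotropic Sobolev spaces if the two magnetic fields are nowhere collinear on the initial interface.

We give a short proof of their theorem which uses neither a Nash-Moser iteration nor the solvability of the linearized free boundary problem. For a prescribed interface we solve the plasma and vacuum equations exactly. The remaining condition, the balance of the total pressure, is a coercive equation for the interface, and we solve it by Galerkin's method. The inequality behind the coercivity also gives uniqueness.

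## 1. Introduction

Smooth flows of an ideal compressible plasma with velocity $v$, magnetic field $H$, entropy $S$ and total pressure $q=p+\frac12|H|^2$ obey

$$
\begin{cases}
\kappa\Big(\dfrac{dq}{dt}-H\cdot\dfrac{dH}{dt}\Big)+\operatorname{div}v=0,\qquad \rho\dfrac{dv}{dt}-(H\cdot\nabla)H+\nabla q=0,\\[3mm]
\dfrac{dH}{dt}-(H\cdot\nabla)v-\kappa H\Big(\dfrac{dq}{dt}-H\cdot\dfrac{dH}{dt}\Big)=0,\qquad \dfrac{dS}{dt}=0,
\end{cases}\tag{1}
$$

with $\operatorname{div}H=0$ initially. Here $d/dt=\partial_t+v\cdot\nabla$, the density $\rho=\rho(p,S)$ is a smooth function, and $\kappa=\rho_p/\rho$. For $U=(q,v,H,S)$ the system reads

$$A_0\partial_tU+\sum_{j=1}^3A_j\partial_jU=0,\qquad A_j=v_jA_0-H_j\,\mathcal C+\mathcal E_j.\tag{2}$$

The symmetric matrices $A_0,\mathcal C,\mathcal E_j$ are those of the quadratic forms

$$\kappa(\dot q-H\cdot\dot H)^2+\rho|\dot v|^2+|\dot H|^2+\dot S^2,\qquad 2\dot v\cdot\dot H,\qquad 2\dot q\,\dot v_j .$$

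Thus (2) is symmetric hyperbolic where

$$\rho>0,\qquad\rho_p>0.\tag{3}$$

In the classical model of magnetic confinement [2], a vacuum separates the plasma from a wall. The vacuum field $\mathcal H$ is curl free and divergence free. The interface is carried by the flow, both magnetic fields are tangent to it, and $q=\frac12|\mathcal H|^2$ on it.

Trakhinin [18] found an a priori estimate for the linearized problem when $H$ and $\mathcal H$ are not collinear on the interface. Secchi and Trakhinin solved the linearized problem in [13] by a hyperbolic regularization of the vacuum equations. They then solved the nonlinear problem in [14] by a Nash-Moser iteration. A second proof of the linear existence theorem was given in [15]. As far as we know, the nonlinear theorem has not been proved without the Nash-Moser step; see [16] for a recent account of the subject.

That step has been avoided in related problems, such as the incompressible one [17] and compressible current-vortex sheets with surface tension [20]. Nonlinear estimates without loss of derivatives are known for incompressible current-vortex sheets [4], and for a compressible plasma with $\mathcal H=0$ under the Taylor sign condition [7]. Our aim is a direct proof of the theorem of [14].

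1.1. **The reference domain.** We keep the geometry of [14]. Let $x=(x_1,x')$ and

$$\Omega=(-1,1)\times\mathbb T^2,\qquad\Omega^\pm=\Omega\cap\{\pm x_1>0\},\qquad\Gamma=\{x_1=0\},\qquad\Gamma_\pm=\{x_1=\pm1\}.$$

For a vector $a$ we write $a'=(a_2,a_3)$, and $\nabla'=(\partial_2,\partial_3)$. The plasma lies above the graph $x_1=\varphi(t,x')$ and the vacuum below it. On $\Gamma_+$ one has $v_1=H_1=0$. On $\Gamma_-$ one has $\nu\times\mathcal H=\mathfrak J$, where $\nu=(-1,0,0)$ and $\mathfrak J$ is a given surface current. By this we mean that

$$\mathfrak J_1=0,\qquad\nabla'\cdot\mathfrak J'=0.\tag{4}$$

Both relations are necessary for a curl-free $\mathcal H$ to exist; compare [14, (66)].

1.2. **The problem in the fixed domain.** We flatten the interface by $\Phi(t,x)=(x_1+\Psi(t,x),x')$, where $\Psi$ is the regularizing lifting of Lannes [6], used also in [4, 14]:

$$\Psi=(1-x_1^2)\,\chi(x_1|D'|)\varphi,\qquad\chi\in C_0^\infty(\mathbb R),\quad\chi=1\text{ near }0 .$$

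The lifting is a Fourier multiplier in $x'$, with $\Psi=\varphi$ on $\Gamma$ and $\Psi=0$ on $\Gamma_\pm$. A mode of frequency $n\ne0$ is supported in $|x_1|\le C/|n|$, so Parseval's identity gives

$$\|\partial_x^\beta\Psi\|_{L^2(\Omega)}\le C\|\varphi\|_{H^{|\beta|-1/2}(\Gamma)},\qquad\|x_1\partial_x^\beta\Psi\|_{L^2(\Omega)}\le C\|\varphi\|_{H^{|\beta|-3/2}(\Gamma)}.\tag{5}$$

We fix $\epsilon_1>0$ such that $\|\varphi\|_{H^{2.5}(\Gamma)}\le\epsilon_1$ implies $|\nabla\Psi|\le1/4$. Set

$$J=1+\partial_1\Psi,\qquad N=(1,-\nabla'\Psi),\qquad a_N=a\cdot N,$$

$$h=(H_N,JH'),\qquad\mathfrak h=(\mathcal H_N,J\mathcal H'),\qquad\mathfrak H=\mathcal H+\mathcal H_1\nabla\Psi .$$

After composing the unknowns with $\Phi$, we obtain the plasma problem

$$\begin{cases}A_0\partial_tU+J^{-1}\Big(\sum_jN_jA_j-\partial_t\Psi A_0\Big)\partial_1U+A_2\partial_2U+A_3\partial_3U=0&\text{in }\Omega^+,\\ v_N=\partial_t\Psi&\text{on }\partial\Omega^+=\Gamma\cup\Gamma_+,\end{cases}\tag{6}$$

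the vacuum problem

$$\nabla\times\mathfrak H=0,\quad\operatorname{div}\mathfrak h=0\ \text{ in }\Omega^-,\qquad\mathcal H_N=0\ \text{ on }\Gamma,\qquad\nu\times\mathcal H=\mathfrak J\ \text{ on }\Gamma_-,\tag{7}$$

the pressure balance

$$g:=q-\tfrac12|\mathcal H|^2=0\quad\text{on }\Gamma,\tag{8}$$

and the initial conditions

$$(U,\mathcal H,\varphi)|_{t=0}=(U_0,\mathcal H^0,\varphi_0).\tag{9}$$

This is problem (17)–(19) of [14]. The data will be required to satisfy the constraints

$$\operatorname{div}h=0\ \text{ in }\Omega^+,\qquad H_N=0\ \text{ on }\partial\Omega^+,\tag{10}$$

and the stability condition

$$|H\times\mathcal H|\ge c_0>0\quad\text{on }\Gamma.\tag{11}$$

For tangent fields, $H\times\mathcal H=(H_2\mathcal H_3-H_3\mathcal H_2)N$. So (11) says that $H'$ and $\mathcal H'$ form a basis of $\mathbb R^2$.

## 2. Function spaces

Throughout, $m\ge13$ is an integer. A number $T_1\in(0,1]$ will be fixed in Section 7. For $0<T\le T_1$ let

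$$Q_T^\pm=(-T_1,T)\times\Omega^\pm,\qquad\omega_T=(-T_1,T)\times\Gamma.$$

Imbedding constants on these sets do not depend on $T$. We write $\partial_0=\partial_t$ and sum over a repeated index $\mu=0,\dots,3$. The derivatives $\bar\partial=(\partial_t,\nabla')$ are called *tangential*.

2.1. **Norms.** The space-time $L^2$ norm is denoted by $\|\cdot\|$, and the norm of $L^2_tH^s(\Gamma)$ by $|\cdot|_s$. If $r$ takes values in $X=L^2(\Omega^\pm)$ or, for functions on $\Gamma$, in $X=H^{-1/2}(\Gamma)$, we put

$$[r]=\sup_t\|r(t)\|_X+\|\bar\partial r\|_{L^2_tX}.$$

Multiplication by a Lipschitz function is bounded on $H^{\pm1/2}(\Gamma)$. We shall use the weighted pairing

$$\langle f,u\rangle=\int_0^T(T-t)\int_\Gamma fu\,dx'dt .$$

2.2. **Anisotropic Sobolev spaces.** Let $\sigma=x_1(1-x_1)$. The letter $\delta$ always denotes an operator

$$\delta=\sigma^i\partial_1^n\bar\partial^\alpha,\qquad0\le i\le n,\qquad\text{of weight }\ |\alpha|+2n-i .$$

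The space $H_*^s(Q_T^+)$ is normed by $\|u\|_s^2=\sum\|\delta u\|^2$, summed over all $\delta$ of weight at most $s$. Expanding $(\sigma\partial_1)^i$ shows that this is the usual anisotropic space [3, 14]. The $\gamma$-dependent norms of [14] are equivalent to ours.

Leibniz's rule writes $\delta(uw)$ as a sum of terms $\delta_1u\,\delta_2w$ whose weights add up to that of $\delta$. Moreover,

$$H_*^4\subset H^1((0,1);H^2(\omega_T))\subset C^0.$$

Hence $\|u\|_m$ controls in $L^\infty$ all derivatives of weight at most $m-4$, and in particular $H_*^m\subset C^4$. Since $m\ge13$, we have $\lfloor(m+6)/2\rfloor\le m-4$. This gives the following rule.

**Product rule.** *In a product of derivatives of total weight at most $m+6$, every factor except a heaviest one is controlled in $L^\infty$ by the norm $\|\cdot\|_m$.*

Let $F$ be smooth near a compact set containing the range of $u$. By the chain rule and the product rule, for $1\le s\le m+4$ and $\delta$ of weight at most $s$,

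$$\|F(u)\|_s\le C(1+\|u\|_s),\qquad\|\delta F(u)-dF(u)\delta u\|\le C(1+\|u\|_{s-1}),\tag{12}$$

where $C$ depends on $\|u\|_m$.

## 3. Main result and discussion

Formal time differentiation of the interior equation in (6) and of the condition $\partial_t\varphi=v_N$ on $\Gamma$ determines $U_j=\partial_t^jU(0)$ and $\varphi_j=\partial_t^j\varphi(0)$ from the data. Differentiating the elliptic problem (7) then determines $\partial_t^j\mathcal H(0)$. We call the data *compatible* if these formal derivatives satisfy

$$\partial_t^jg(0)=0\ \text{ on }\Gamma,\qquad\partial_t^jv_1(0)=0\ \text{ on }\Gamma_+,\qquad0\le j\le m+4.\tag{13}$$

**Theorem 1.** *Let $m\ge13$, and let $\mathfrak J\in H^{m+9}((0,T_0)\times\Gamma_-)$ be a surface current. Let*

$$U_0\in H^{m+9.5}(\Omega^+),\qquad\mathcal H^0\in H^{m+9.5}(\Omega^-),\qquad\varphi_0\in H^{m+10}(\Gamma),\qquad\|\varphi_0\|_{H^{2.5}(\Gamma)}\le\epsilon_1,$$

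*be compatible data satisfying* (3) *on $\overline{\Omega^+}$, as well as* (7), (10) *and* (11). *Then, for some $T\in(0,T_0]$, problem* (6)–(9) *has exactly one solution with*

$$U\in H_*^m((0,T)\times\Omega^+),\qquad\mathcal H\in H^m((0,T)\times\Omega^-),\qquad\varphi\in H^{m+1/2}((0,T)\times\Gamma).$$

**Remark 2.** *Compatibility up to order $m+9$ in the sense of* [14, Definition 20] *includes* (13), *so Theorem 1 contains* [14, Theorem 5]. *The solution we construct belongs in fact to $H_*^{m+2}\times H^{m+2}\times H^{m+2}$.*

The idea of the proof is as follows. When $\varphi$ is prescribed, (6) and (7) are uncoupled problems with a known boundary. Solving them leaves the single equation $g=0$ for $\varphi$. Put

$$k=m+2,\qquad\Lambda=(1-\Delta')^{1/2},\qquad P=(\partial_t+\Lambda)^k .$$

The operator $P$ controls all tangential derivatives of order $k$, and it is invertible on functions vanishing in the past. We take as unknown $\psi=P(\varphi-\varphi^a)$, where $\varphi^a$ has the correct Taylor expansion at $t=0$. For a suitable transport operator $M$ on $\Gamma$ we prove

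$$\langle Pg,M\psi\rangle\ge c|\psi|_{1/2}^2-CT^{1/3}\qquad\text{if }|\psi|_{1/2}\le1 .$$

In physical terms, $g$ is the external pressure needed to impose the motion $\varphi$, and its work is stored as energy of the perturbation. Brouwer's theorem turns this inequality into solutions of the Galerkin equations, together with uniform bounds.

Several ingredients come from earlier work:

- Recovering $\nabla'\varphi$ from the two normal magnetic fields, and using a vacuum potential, are ideas of [18].
- Unknowns that make the boundary matrix constant appear in [13, 14]. The treatment of quadratic terms in Section 11 follows [14].
- The good unknown is Alinhac's [1]. The use of the lifting to avoid a loss of derivatives is as in [4]. The quadratic energy is of the type introduced in [2].
- Sections 6 and 8 follow the standard method for a fixed wall [3, 12, 19].
- Galerkin approximation in a high-order pairing is the idea of Kato and Lai [5]. Approximating only the pressure condition has a precedent in [20].

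What we believe to be new is the reduction to a coercive equation on the interface by means of $P$, and the resulting construction. Apart from textbook facts on Sobolev spaces and Brouwer's theorem, we quote only the solvability of a linear symmetric hyperbolic system with smooth coefficients and a fixed wall (Theorem 6).

Section 4 rewrites the equations, and Section 5 proves the basic energy inequality. Sections 6–8 solve the problem with a prescribed interface. Coercivity is shown in Section 9, existence in Section 10 and uniqueness in Section 11. Appendix A contains the properties of $P$.

## 4. An equivalent form of the equations

4.1. **The plasma part.** Let $W=(q,v_N,v',H_N,H',S)\in\mathbb R^8$. Then $U=RW$ with an invertible matrix $R=R(\nabla'\Psi)$, and

$$\partial_\mu U=R(\partial_\mu W+\ell\,\partial_\mu\nabla'\Psi),\qquad\ell\,y:=(v'\cdot y)e_2+(H'\cdot y)e_5\quad(y\in\mathbb R^2).$$

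Multiplied by $JR^T$, the interior equation in (6) becomes

$$\mathbb L(W,\Psi):=LW+G_\mu\partial_\mu\nabla'\Psi=0,\qquad L=B_\mu\partial_\mu,\quad G_\mu=B_\mu\ell .\tag{14}$$

The quadratic form of $\sum N_j\mathcal E_j$ is $2\dot q\,\dot v_N$. Therefore

$$B_\mu=JR^TA_\mu R\quad(\mu\ne1),\qquad B_1=E+R^T\big((W_2-\partial_t\Psi)A_0-W_5\,\mathcal C\big)R,\tag{15}$$

where $E=e_1\otimes e_2+e_2\otimes e_1$. The coefficients are smooth functions of $(W,\nabla\Psi,\partial_t\Psi)$. We have $B_1=E$ on $\partial\Omega^+$ whenever

$$W_2=\partial_t\Psi,\qquad W_5=0\qquad\text{on }\partial\Omega^+.\tag{16}$$

Suppose that $B_1=E$ on $\partial\Omega^+$. If $Y\in H^1$, $Y(0)=0$ and $Y_2=0$ on $\Gamma_+$, integration by parts over $(0,T)\times\Omega^+$ gives

$$\frac12\iint B_0Y\cdot Y=\langle Y_1,Y_2\rangle+\iint(T-t)\,Y\cdot\Big(LY+\frac12(\partial_\mu B_\mu)Y\Big).\tag{17}$$

Let $\mathbb L_{\widehat W}(W,\Psi)$ denote the expression (14) with $B_\mu,G_\mu$ evaluated at $\widehat W$ in place of $W$. Take the three magnetic components of $(JR^T)^{-1}\mathbb L_{\widehat W}(W,\Psi)$ and form their scalar product with $N$. By (2), the two terms $\sum_{i,j\ge2}\hat v_i\widehat H_j\partial_i\partial_j\Psi$ cancel, and the result is

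$$(\partial_t+\hat v'\cdot\nabla')W_5-\widehat H'\cdot\nabla'(W_2-\partial_t\Psi)+c_1(\widehat W_2-\partial_t\Psi)+c_2\widehat W_5.\tag{18}$$

Here $c_1,c_2$ are smooth functions of $\widehat W,\partial W,\partial\Psi,\partial^2\Psi$.

**Lemma 3.** *Let $U\in C^2$, $\Psi\in C^3$ solve* (6). *If* (10) *holds initially, it holds at all later times.*

*Proof.* With $\widehat W=W$, (18) gives a homogeneous linear transport equation for $W_5$ on $\partial\Omega^+$. In the original coordinates, (1) gives $dH/dt=(H\cdot\nabla)v-H\operatorname{div}v$, whence $(d/dt+\operatorname{div}v)\operatorname{div}H=0$. Particle paths do not cross the boundary, and $\operatorname{div}h=J(\operatorname{div}H)\circ\Phi$. □

4.2. **The vacuum part.** We have $\mathfrak h=A\mathfrak H$, where $A=J(\nabla\Phi)^{-1}(\nabla\Phi)^{-T}$ is positive definite and depends only on $\nabla\Psi$. By (4), the field $\mathcal K=(0,-\mathfrak J_3,\mathfrak J_2)$, taken independent of $x_1$, is curl free. The condition on $\Gamma_-$ reads $\mathfrak H'=\mathcal K'$. So (7) is equivalent to

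$$\mathfrak H=\mathcal K+\nabla\phi,\quad\phi\in\mathcal V,\qquad\int_{\Omega^-}A\mathfrak H\cdot\nabla u=0\quad\forall u\in\mathcal V,\tag{19}$$

where $\mathcal V=\{u\in H^1(\Omega^-):u=0\text{ on }\Gamma_-\}$. The potential is $\phi=\int_{-1}^{x_1}\mathfrak H_1$.

**Lemma 4.** *Let $s\ge4$, $J\ge1/2$ and $\nabla\Psi,\mathcal K\in H^s(Q_T^-)$. Then* (19) *has a unique solution for each $t$. The norms of $\mathfrak H,\mathcal H$ in $H^s(Q_T^-)$ are bounded in terms of those of $\nabla\Psi,\mathcal K$.*

*Proof.* The Lax-Milgram lemma gives the solution and its $L^2$ bound. Suppose that $\mathfrak H\in H^{l-1}$, with $1\le l\le s$. For $|\alpha|=l$ the commutator $[\partial^\alpha,A]\mathfrak H$ is bounded in $L^2$, because $H^{s-1-j}\cdot H^j\subset L^2$ in dimension four.

If $\partial^\alpha$ is tangential, apply it to (19), with the last derivative replaced by a difference quotient, and test with the same operator applied to $\phi$. This bounds $\partial^\alpha\mathfrak H$. Since $A_{11}>0$, the equations $\partial_1\mathfrak H'=\nabla'\mathfrak H_1$ and $\operatorname{div}(A\mathfrak H)=0$ then trade normal derivatives for tangential ones, one at a time. □

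We record two identities. On $\Gamma$, the condition $\mathcal H_N=0$ gives

$$\tfrac12|\mathcal H|^2=\mathfrak q(\mathfrak H',\nabla'\varphi):=\frac12\Big(|\mathfrak H'|^2-\frac{(\mathfrak H'\cdot\nabla'\varphi)^2}{1+|\nabla'\varphi|^2}\Big).\tag{20}$$

In $\Omega^-$, the vanishing of the physical curl and divergence gives $(\nabla\Phi)^{-T}\nabla\mathcal H_1=J^{-1}\partial_1\mathcal H$ and $J^{-1}N\cdot\partial_1\mathcal H=-\nabla'\cdot\mathcal H'$. Hence

$$A\nabla\mathcal H_1=(-\nabla'\cdot\mathcal H',\ \partial_1\mathcal H').\tag{21}$$

## 5. The basic energy inequality

In this section the time interval is $(0,T)$.

5.1. **Basic state and variations.** A *basic state with constant $K$* is a triple $(W,\mathcal H,\varphi)$ satisfying (7) and (16), together with an $\mathbb R^8$-valued function $b$ on $[0,T]\times\Omega^+$, such that

$$\|(W,\mathcal H,\partial\Psi,B_\mu)\|_{C^2}+\|b\|_{C^1}\le K,\qquad J\ge\tfrac12,\qquad B_0\ge K^{-1},$$

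$$|H_2\mathcal H_3-H_3\mathcal H_2|\ge K^{-1}\quad\text{on }\Gamma .$$

The pressure balance is not required.

A *variation* consists of $\dot W\in H^1((0,T)\times\Omega^+)$, $\psi\in H^3((0,T)\times\Gamma)$ with lifting $\dot\Psi$, and $\dot\phi\in L^2(0,T;\mathcal V)$. We require $\dot W$ and $\psi$ to vanish at $t=0$, and $\dot W_2=\partial_t\dot\Psi$ on $\partial\Omega^+$.

Put $\dot{\mathfrak H}=\nabla\dot\phi$. The differentials of $h(W,\nabla\Psi)$, $\mathfrak h(\mathfrak H,\nabla\Psi)$ and $\mathfrak q(\mathfrak H',\nabla'\varphi)$ in the direction of the variation are

$$\begin{aligned}
\dot h&=(\dot W_5,\ J\dot W_6+H_2\partial_1\dot\Psi,\ J\dot W_7+H_3\partial_1\dot\Psi),\\
\dot{\mathfrak h}&=A(\nabla\dot\phi-\mathcal H_1\nabla\dot\Psi)+(-\mathcal H'\cdot\nabla'\dot\Psi,\ \mathcal H'\partial_1\dot\Psi),\\
\dot{\mathfrak q}&=\mathcal H'\cdot(\nabla'\dot\phi-\mathcal H_1\nabla'\psi).
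\end{aligned}\tag{22}$$

With $a=B_0^{-1}b$, we define an operator in $\Omega^+$ and an operator on $\Gamma$ by

$$\mathcal L(\dot W,\dot\Psi)=L\dot W+G_\mu\partial_\mu\nabla'\dot\Psi+b\,\partial_t\dot\Psi,\qquad M=\partial_t+v'\cdot\nabla'+a_2 .\tag{23}$$

5.2. **The inequality.**

**Theorem 5.** *Consider a basic state and a variation. Let $r_1,r_2,r_3$ be functions on $\Omega^+,\Omega^-,\Gamma$ respectively such that, for almost all $t$,*

$$\int_{\Omega^+}(\dot h+r_1)\cdot\nabla u=0\quad\forall u\in H^1(\Omega^+),\qquad\int_{\Omega^-}(\dot{\mathfrak h}+r_2)\cdot\nabla u=0\quad\forall u\in\mathcal V .\tag{24}$$

*Put $\dot g=\dot W_1-\dot{\mathfrak q}-r_3$ and $\mathcal R=\|\mathcal L(\dot W,\dot\Psi)\|+[r_1]+[r_2]+[r_3]$, assumed finite. There are $c,C,T_*>0$, depending only on $K$, such that for $T\le T_*$*

$$c\big(\|\dot W\|^2+|\psi|_{1/2}^2\big)\le\langle\dot g,M\psi\rangle+CT^{1/3}\mathcal R^2.\tag{25}$$

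*Proof.* Let $T\le1$ and $\mathcal N=\|\dot W\|+|\psi|_{1/2}+\mathcal R$. By (5), $\|\nabla\dot\Psi\|\le C|\psi|_{1/2}$ and $\|\dot\Psi\|\le C|\psi|_0$.

*Step 1: the plasma energy.* Introduce the good unknown

$$Y=\dot W+\ell\,\nabla'\dot\Psi+a\dot\Psi .$$

Then $LY=\mathcal L(\dot W,\dot\Psi)+O(|\dot\Psi|+|\nabla\dot\Psi|)$, so $\|Y\|+\|LY\|\le C\mathcal N$. Also $Y_2=M\psi$ on $\Gamma$ and $Y_2=0$ on $\Gamma_+$. By (17),

$$\langle Y_1,M\psi\rangle=\frac12\iint B_0Y\cdot Y+O(T\mathcal N^2).\tag{26}$$

*Step 2: the $L^2$ norm of $\psi$.* The function $\partial_\mu(B_\mu Y)_1$ is $O(\mathcal N)$ in $L^2$. Multiply it by $\zeta=(1-x_1/T)_+$ and integrate in $x_1$. The boundary term is $-Y_2=-M\psi$. The $L^2(0,1)$ norms of $\zeta$ and $\partial_1\zeta$ are at most $T^{1/2}$ and $T^{-1/2}$. Thus $y=\int_0^1\zeta\,(B_0Y)_1\,dx_1$ satisfies

$$|y|_0\le CT^{1/2}\mathcal N,\qquad|\partial_t(y-\psi)|_{-1}\le CT^{-1/2}\mathcal N .$$

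Both $y$ and $\psi$ vanish at $t=0$, so $|\psi|_{-1}\le CT^{1/2}\mathcal N$. By interpolation,

$$|\psi|_0\le|\psi|_{-1}^{1/3}|\psi|_{1/2}^{2/3}\le CT^{1/6}\mathcal N.\tag{27}$$

*Step 3: the vacuum energy.* For $Z=H$ in $\Omega^+$, or $Z=\mathcal H$ in $\Omega^-$, the field

$$\mathcal T_Z=\big(\nabla'\cdot(Z'\dot\Psi),\ -\partial_1(Z'\dot\Psi)\big)$$

is divergence free, and its normal component vanishes on $\Gamma_\pm$. Hence

$$\int_{\Omega^\pm}\mathcal T_Z\cdot\nabla u=\pm\int_\Gamma\psi\,Z'\cdot\nabla'u .\tag{28}$$

By (21) and (22), $\dot{\mathfrak h}=A\nabla(\dot\phi-\mathcal H_1\dot\Psi)-\mathcal T_{\mathcal H}$. Write $\mathfrak a(w,u)=\int_{\Omega^-}A\nabla w\cdot\nabla u$. Then (24) shows that $\dot\phi-\mathcal H_1\dot\Psi=\xi+\xi_1$, where $\xi,\xi_1\in\mathcal V$ solve

$$\mathfrak a(\xi,u)=-\int_\Gamma\psi\,\mathcal H'\cdot\nabla'u,\qquad\mathfrak a(\xi_1,u)=-\int_{\Omega^-}r_2\cdot\nabla u\qquad\forall u\in\mathcal V.\tag{29}$$

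We have $\xi(0)=0$ and $\|\nabla\xi\|+|\xi|_{1/2}\le C\mathcal N$. Tangential difference quotients give $\bar\partial\xi\in L^2(0,T;\mathcal V)$ and $[\nabla\xi_1]\le C[r_2]$.

Let $D=\partial_t+v'(t,0,x')\cdot\nabla'$, regarded also as a vector field in $\Omega^-$. The commutator $[D,\mathcal H'\cdot\nabla']$ is of first order in $x'$ and contains no time derivative. Integrate by parts on $\Gamma$, and then use (29) with $u=\xi$ and with $u=D\xi$:

$$\begin{aligned}
-\langle\mathcal H'\cdot\nabla'\xi,M\psi\rangle&=-\int_0^T\!\!\int_\Gamma\psi\,\mathcal H'\cdot\nabla'\xi+\langle\psi,\mathcal H'\cdot\nabla'D\xi\rangle+O(T\mathcal N^2)\\
&=\int_0^T\mathfrak a(\xi,\xi)\,dt-\int_0^T(T-t)\,\mathfrak a(\xi,D\xi)\,dt+O(T\mathcal N^2).
\end{aligned}$$

Since $\mathfrak a(\xi,D\xi)=\frac12\partial_t\big(\mathfrak a(\xi,\xi)\big)+O(\|\nabla\xi\|^2_{L^2(\Omega^-)})$, it follows that

$$-\langle\mathcal H'\cdot\nabla'\xi,M\psi\rangle=\frac12\int_0^T\mathfrak a(\xi,\xi)\,dt+O(T\mathcal N^2).\tag{30}$$

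*Step 4: the remaining boundary terms.* By (22),

$$\dot g=Y_1-\mathcal H'\cdot\nabla'\xi-\beta\psi-r,\qquad\beta=a_1+\mathcal H'\cdot\nabla'\mathcal H_1,\qquad r=r_3+\mathcal H'\cdot\nabla'\xi_1 .$$

Here $\|\beta\|_{C^1}\le C$ and $[r]\le C\mathcal N$. One integration by parts gives

$$|\langle\beta\psi,M\psi\rangle|\le C|\psi|_0^2,\qquad|\langle r,M\psi\rangle|\le C\big(|r|_{-1/2}+T|\bar\partial r|_{-1/2}\big)|\psi|_{1/2}\le CT^{1/2}\mathcal N^2 .$$

Together with (26), (27) and (30), this yields

$$c\big(\|Y\|^2+\|\nabla\xi\|^2\big)\le\langle\dot g,M\psi\rangle+CT^{1/3}\mathcal N^2.\tag{31}$$

*Step 5: the stability condition.* From (22),

$$\dot h+\mathcal T_H=(Y_5,JY_6,JY_7)+O(|\dot\Psi|).$$

Take for $u$ in (24), (28) and (29) the lifting of an arbitrary element of $H^{1/2}(\Gamma)$. We obtain

$$|\nabla'\cdot(H'\psi)|_{-1/2}\le C(\|Y\|+|\psi|_0+\|r_1\|),\qquad|\nabla'\cdot(\mathcal H'\psi)|_{-1/2}\le C\|\nabla\xi\| .$$

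Since $H',\mathcal H'$ form a basis, $\nabla'\psi$ is a combination of $H'\cdot\nabla'\psi$ and $\mathcal H'\cdot\nabla'\psi$ with Lipschitz coefficients. Using (27), the bound $\|r_1\|\le T^{1/2}\mathcal N$ and the definition of $Y$, we find

$$\|\dot W\|+|\psi|_{1/2}\le C(\|Y\|+\|\nabla\xi\|)+CT^{1/6}\mathcal N .$$

Insert this in (31). For small $T$ the part of $\mathcal N$ other than $\mathcal R$ is absorbed, and (25) follows. □

## 6. The linear problem with a fixed wall

In this section $L=B_\mu\partial_\mu$ is any operator with symmetric coefficients $B_\mu\in H_*^{m+4}(Q_T^+)$, such that $B_0$ is uniformly positive and $B_1=E$ on $\partial\Omega^+$. Constants, and the smallness required of $T$, depend only on $\|B\|_m$ and on the lower bound for $B_0$. Note that $|B_1-E|\le C\sigma$. We consider

$$LV=F\ \text{ in }Q_T^+,\qquad V_2=0\ \text{ on }\partial\Omega^+,\qquad V=0\ \text{ for }t<0.\tag{32}$$

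The boundary matrix $\pm E$ has constant rank, and $\{V_2=0\}$ is a maximal nonnegative subspace for it. Also, $\Omega^+$ is diffeomorphic to a smooth bounded domain of $\mathbb R^3$. The classical theory therefore applies, and for smooth data it gives a solution in every $H_*^s$.

**Theorem 6** ([10, 11, 12]). *If $B_\mu,F\in C^\infty(\overline{Q_T^+})$ and $F=0$ for $t<0$, then* (32) *has a solution $V\in C^\infty(\overline{Q_T^+})$.*

We prove the estimates in the form needed later.

**Lemma 7.** *Let $m\le s\le m+4$ and $V\in H_*^{s+2}$, and let $\delta=\sigma^i\partial_1^n\bar\partial^\alpha$ have weight at most $s$. Then*

$$\|E\partial_1V\|_{s-1}+\|\delta LV-L\delta V-(\delta B_\mu)\partial_\mu V\|\le C\big(\|LV\|_{s-1}+\|V\|_s+\|B\|_{s-1}\|V\|_m\big).\tag{33}$$

*Suppose further that $V=0$ for $t<0$, and that either $n\ge1$ or $V_2=0$ on $\partial\Omega^+$. Then, for small $T$,*

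$$\|\delta V\|\le CT\big(\|L\delta V\|+\|E\partial_1V\|_{s-1}\big).\tag{34}$$

*Proof.* Consider a product $\delta_1B_\mu\,\delta_2\partial_\mu V$, where $\delta_1,\delta_2$ have weights $w_1,w_2$ with $1\le w_1\le s-1$ and $w_1+w_2\le s$. If $\delta_2\partial_\mu$ has weight at most $s$, the product rule bounds it by $C(\|V\|_s+\|B\|_{s-1}\|V\|_m)$. Otherwise $\mu=1$ and $w_1=1$. Then $\delta_1B_1$ vanishes on $\partial\Omega^+$, so $|\delta_1B_1|\le C\sigma$. Since $\sigma\delta_2\partial_1$ has weight $s$, the same bound holds.

Now differentiate

$$E\partial_1V=LV-(B_1-E)\partial_1V-\sum_{\mu\ne1}B_\mu\partial_\mu V .$$

The bound just proved and $|B_1-E|\le C\sigma$ give the estimate of $\|E\partial_1V\|_{s-1}$.

The second estimate in (33) is trivial for $\delta=1$. For $\delta\ne1$, the expression to be estimated is a sum of the products above and of

$$-i(\partial_1\sigma)\,\sigma^{i-1}\big(E+(B_1-E)\big)\partial_1^n\bar\partial^\alpha V .$$

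This last term is bounded by $C(\|E\partial_1V\|_{s-1}+\|V\|_s)$, which proves (33).

For (34), put $Y=\delta V\in H^1$. If $i\ge1$ or $n=0$, then $Y_2=0$ on $\partial\Omega^+$, and (17) gives $\|Y\|\le CT\|LY\|$.

If $i=0$ and $n\ge1$, split $Y=Y^I+Y^{II}$ with $Y^I=E^2Y$. Then

$$\|Y^I\|_1\le C\|E\partial_1V\|_{s-1},\qquad\|Y^I\|\le T\|Y^I\|_1.$$

Since $EY^{II}=0$, we have $Y^{II}\cdot LY^{II}=Y^{II}\cdot\big(LY-(L-E\partial_1)Y^I\big)$. Applying (17) to $Y^{II}$ gives $\|Y^{II}\|\le CT(\|LY\|+\|Y^I\|_1)$. □

**Proposition 8.** *Let $T$ be small, and let $F\in H_*^{m+4}$ vanish for $t<0$. Then* (32) *has a solution $V\in H_*^{m+4}$, and*

$$\|V\|_s\le CT\big(\|F\|_s+\|B\|_s\|F\|_m\big),\qquad m\le s\le m+4.\tag{35}$$

*Proof.* For smooth $B$ and $F$, Theorem 6 provides $V$. Summing (34) over $\delta$, and using (33) and $\|\partial V\|_{L^\infty}\le C\|V\|_m$, we get

$$\|V\|_s\le CT\big(\|F\|_s+\|V\|_s+\|B\|_s\|V\|_m\big).$$

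This gives (35), first for $s=m$ and then for the other $s$.

The general case follows by weak compactness from the following approximation. First mollify in $(t,x')$, extending $B$ in time and using for $F$ a kernel supported in $t>0$. This preserves $B_1=E$ on $\partial\Omega^+$. Next compose with $x_1\mapsto\varepsilon+(1-2\varepsilon)x_1$, a map that does not decrease $\sigma$, and mollify in $x_1$ on the scale $\varepsilon/2$. These operations are uniformly bounded on each $H_*^s$. As $\varepsilon\to0$, the traces of $B_1-E$ tend to zero in $C^\infty$, and we subtract their linear interpolant in $x_1$. □

## 7. An approximate solution

**Lemma 9.** *For some $T_1\le\min(T_0,1)$ there are $W^a\in H^{m+7}$ and $\varphi^a\in H^{m+9}$, defined for $|t|\le T_1$, with the following properties.*

(i) *They satisfy* (3), (16) *and $|\nabla\Psi^a|\le1/3$.*

(ii) *Their time derivatives at $t=0$, up to order $m+4$, are the formal ones determined by the data.*

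(iii) *The function $f^a=\mathbf 1_{\{t<0\}}\,\mathbb L(W^a,\Psi^a)$ belongs to $H^{m+4}$.*

*Proof.* We claim that $U_j\in H^{m+9-j}(\Omega^+)$ and $\varphi_j\in H^{m+9.5-j}(\Gamma)$ for $j\le m+5$. All these spaces are algebras. If the claim holds up to $j$, the kinematic condition and the trace theorem give it for $\varphi_{j+1}$. Then (5) and (6) give it for $U_{j+1}$.

By the inverse trace theorem [9], there are $U^b,\varphi^a\in H^{m+9}$ with these time derivatives at $t=0$. Let $W^b=R(\nabla'\Psi^a)^{-1}U^b\in H^{m+8}$. Call a function *flat* if its time derivatives up to order $m+4$ vanish at $t=0$.

By construction and by (13), both $\mathbb L(W^b,\Psi^a)$ and the trace of $W_2^b-\partial_t\Psi^a$ on $\partial\Omega^+$ are flat. By (18), $(\partial_t+v^{b}{}'\cdot\nabla'+c_2)W_5^b$ is then flat on $\partial\Omega^+$. Since $W_5^b(0)=0$ there, induction on the order shows that the trace of $W_5^b$ is flat.

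These traces belong to $H^{m+7}$. Subtract their linear interpolants in $x_1$ from $W_2^b$ and $W_5^b$, and call the result $W^a$. Then (16) and (ii) hold. The time derivatives of $\mathbb L(W^a,\Psi^a)$ up to order $m+3$ vanish at $t=0$, which gives (iii). The rest of (i) holds for small $T_1$ by continuity. □

We extend $\mathfrak J$ to $t>-T_1$ by a higher-order reflection. This preserves its regularity and (4).

## 8. The problem with a prescribed interface

Recall that $k=m+2$ and $P=(\partial_t+\Lambda)^k$. We call $\psi\in C^\infty(\overline{\omega_T})$ *admissible* if $\psi=0$ for $t\le0$ and $|\psi|_{1/2}\le1$. To such a $\psi$ we associate

$$\varphi=\varphi^a+P^{-1}\psi,$$

where $P^{-1}\psi$ is the smooth preimage vanishing for $t\le0$. In this section and the next, constants depend on the data but not on $\psi$ or $T$. Lemma 12(i) and (5) give

$$\sum_{|\alpha|\le k}|\bar\partial^\alpha\varphi|_{1/2}+\|\Psi\|_{H^k}+\|\nabla\Psi\|_{H^k}+\sum_{|\alpha|\le k}\|x_1\partial_{t,x}^\alpha\nabla^2\Psi\|\le C.\tag{36}$$

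In particular, $|\nabla\Psi|\le1/2$ for small $T$. We consider

$$\mathbb L(W,\Psi)=f^a\ \text{ in }Q_T^+,\qquad(16)\text{ holds},\qquad W=W^a\ \text{ for }t<0.\tag{37}$$

A solution satisfies (6) for $t>0$, and hence (10) by Lemma 3.

**Proposition 10.** *For small $T$ and every admissible $\psi$, problems* (37) *and* (7) *have solutions $W\in H_*^{m+4}(Q_T^+)$ and $\mathcal H\in H^{m+4}(Q_T^-)$ with*

$$\|W\|_m+\|(\mathcal H,\mathfrak H)\|_{H^k}\le C.\tag{38}$$

*With $b=-R^TA_0\partial_1U$, they form a basic state on $(0,T)$ whose constant is independent of $\psi$ and $T$. If $\psi$ varies in a finite-dimensional space, then $(W,\mathcal H)$ stays bounded in $H_*^{m+4}\times H^{m+4}$ and depends continuously on $\psi$ in $C^3$.*

*Proof.* Lemma 4 gives $\mathcal H$ and its bounds. For $W$ we use Picard's iteration, starting from $W^0=W^a+\partial_t(\Psi-\Psi^a)e_2$.

Suppose that $W^n=W^0+V^n$ satisfies (16), that $V^n\in H_*^{m+4}$ vanishes for $t<0$, and that $\|V^n\|_m\le1$. Then $W^n$ is bounded in $C^1$. So for small $T$ the values of $RW^n$ stay in a fixed compact subset of the region (3). Let $V^{n+1}$ solve (32), with coefficients evaluated at $W^n$ and

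$$F=f^a-\mathbb L_{W^n}(W^0,\Psi).$$

This $F$ vanishes for $t<0$. The function $W^{n+1}=W^0+V^{n+1}$ satisfies $\mathbb L_{W^n}(W^{n+1},\Psi)=f^a$. By (18), $W_5^{n+1}$ is transported along $\partial\Omega^+$ for $t>0$, so $W^{n+1}$ again satisfies (16). From (12) and (35),

$$\|V^{n+1}\|_s\le CT\big(1+\|V^n\|_s+\|\Psi\|_{H^{s+2}}\big),\qquad m\le s\le m+4.$$

For $s=m$, this and (36) give $\|V^{n+1}\|_m\le1$ when $T$ is small. For $s=m+4$ and $CT\le1/2$, it gives $\|V^n\|_{m+4}\le1+\|\Psi\|_{H^{m+6}}$ for all $n$.

Subtracting consecutive equations, we find $L(W^{n+1}-W^n)=O(|W^n-W^{n-1}|)$. By (17),

$$\|W^{n+1}-W^n\|\le CT\|W^n-W^{n-1}\|.$$

Hence $W^n$ converges in $L^2$, weakly in $H_*^{m+4}$, and in $C^3$, to a solution of (37). The same difference estimate shows that it is the only solution with $\|W-W^0\|_m\le1$. Uniqueness and the uniform bounds imply continuous dependence on $\psi$.

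Finally, the upper bounds required of a basic state follow from (36) and (38). The lower bounds hold at $t=0$, and therefore on a uniform time interval. □

For these solutions $g\in H^k(\omega_T)$, and $g$ does not depend on $\psi$ for $t<0$. By Lemma 9(ii) and (13),

$$\partial_t^jg(0)=0,\qquad0\le j\le k-1.\tag{39}$$

## 9. Coercivity of the pressure jump

**Proposition 11.** *Let $T$ be small and $\psi$ admissible. Put $\dot W=P(W-W^a)$, and let $M$ be given by* (23). *Then*

$$\|W\|_k+\|E\partial_1W\|_{k-1}\le C(1+\|\dot W\|),\tag{40}$$

$$\langle Pg,M\psi\rangle\ge c\big(\|\dot W\|^2+|\psi|_{1/2}^2\big)-CT^{1/3}.\tag{41}$$

*Proof.* Let $\mathcal N_k=1+\|W\|_k$. We write $O(\mathcal N_k)$ for a function whose $L^2$ norm is at most $C\mathcal N_k$. The computations below are legitimate because $W\in H_*^{k+2}$.

*Step 1: the differentiated equation.* By (12), (36) and (37),

$$\|B\|_{k-1}+\|G\|_{k-1}+\|LW\|_{k-1}\le C\mathcal N_k.$$

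So (33) gives $\|E\partial_1W\|_{k-1}\le C\mathcal N_k$. Apply an operator $\delta$ of weight at most $k$ to (37). By (33) and (12),

$$L\delta W+G_\mu\delta\partial_\mu\nabla'\Psi+(\delta B_\mu)\partial_\mu W+(\delta G_\mu)\partial_\mu\nabla'\Psi=O(\mathcal N_k).$$

Expand $\delta B_\mu$ and $\delta G_\mu$ by (12). The terms containing $\delta W$ or $\delta\nabla\Psi$ are $O(\mathcal N_k)$. By (15), the coefficient of $\delta\partial_t\Psi$ is exactly $b$. Thus

$$L\delta W+G_\mu\delta\partial_\mu\nabla'\Psi+b\,\delta\partial_t\Psi=O(\mathcal N_k).\tag{42}$$

*Step 2: derivatives that are not tangential.* Let $\delta=\sigma^i\partial_1^n\bar\partial^\alpha$ with $n\ge1$. We check that (36) bounds the last two terms of (42).

- The function $\delta\partial_t\Psi$ involves at most $k$ derivatives of $\partial_1\Psi$.
- If $i=0$, then $n+|\alpha|\le k-1$, so $\delta\partial_\mu\nabla'\Psi$ involves at most $k$ derivatives of $\nabla'\Psi$.
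- If $i\ge1$, then $\delta\partial_\mu\nabla'\Psi$ carries a factor $\sigma$ and at most $k$ derivatives of $\partial_1\nabla'\Psi$.

Hence $L\delta(W-W^a)=O(\mathcal N_k)$, and (34) gives $\|\delta(W-W^a)\|\le CT\mathcal N_k$. By Lemma 12(i), the tangential derivatives of $W-W^a$ up to order $k$ are bounded by $C\|\dot W\|$. Therefore

$$\mathcal N_k\le C(1+\|\dot W\|)+CT\mathcal N_k,$$

which proves (40).

*Step 3: the equation for $\dot W$.* The lifting of $\psi$ is $\dot\Psi=P(\Psi-\Psi^a)$. By (42),

$$\mathcal L\,\bar\partial^\alpha(W,\Psi)=O(\mathcal N_k),\qquad|\alpha|\le k.$$

For a pair $u=(V,\Theta)$, the expression $\mathcal Lu-E\partial_1V$ is a linear combination of

$$\bar\partial V,\qquad\sigma\partial_1V,\qquad\partial_\mu\nabla'\Theta,\qquad\partial_t\Theta.$$

By (36) and (38), its coefficients have bounded $x'$-derivatives up to order three. If $u=\bar\partial^\alpha(W,\Psi)$ with $|\alpha|\le k-1$, these four quantities are $O(\mathcal N_k)$. Then $[\nabla',\mathcal L]u=O(\mathcal N_k)$, and $[\Lambda,\mathcal L]u=O(\mathcal N_k)$ by Lemma 12(ii). Consequently

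$$\|\mathcal L\Lambda u\|\le\|\Lambda\mathcal Lu\|+C\mathcal N_k\le\|\mathcal Lu\|+\|\mathcal L\nabla'u\|+C\mathcal N_k\le C\mathcal N_k .$$

Since $\Lambda^2=1-\Delta'$, there are constants $c_\alpha,d_\alpha$ such that

$$P=\sum_{|\alpha|\le k}c_\alpha\bar\partial^\alpha+\sum_{|\alpha|\le k-1}d_\alpha\Lambda\bar\partial^\alpha.\tag{43}$$

Thus $\mathcal LP(W,\Psi)=O(\mathcal N_k)$. Also $\mathcal LP(W^a,\Psi^a)$ is bounded in $L^2$, so $\mathcal L(\dot W,\dot\Psi)=O(\mathcal N_k)$.

*Step 4: the remainders.* With $\dot\phi=P\phi$, the triple $(\dot W,\psi,\dot\phi)$ is a variation. Define

$$r_1=Ph-\dot h,\qquad r_2=P\mathfrak h-\dot{\mathfrak h},\qquad r_3=P\mathfrak q-\dot{\mathfrak q}-PW_1^a .$$

Then $\dot g=Pg$. The operator $P$ is local in time and commutes with the divergence and with traces. So (10) and (7) give (24).

Each of $h,\mathfrak h,\mathfrak q$ has the form $F(z)$, and the corresponding expression in (22) is $dF(z)P(z-z^a)$. The three cases are:

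| $F$ | $z$ | $z^a$ |
|---|---|---|
| $h$ | $(W,\nabla\Psi)$ | $(W^a,\nabla\Psi^a)$ |
| $\mathfrak h$ | $(\mathfrak H,\nabla\Psi)$ | $(\mathcal K,\nabla\Psi^a)$ |
| $\mathfrak q$ | $(\mathfrak H',\nabla'\varphi)$ | $(\mathcal K',\nabla'\varphi^a)$ |

The functions $z^a$ and $W_1^a|_\Gamma$ are fixed elements of $H^{k+1}$, so they contribute at most a constant to $[r_j]$.

In each case, (36) and (38) bound $\bar\partial^\alpha z$ in $L^\infty$ for $|\alpha|\le m-4$. They also give $\|\bar\partial^\alpha z\|_{L^2_tX}\le C\mathcal N_k$ for $|\alpha|\le k$. In the third case, where $X=H^{-1/2}(\Gamma)$, this holds because $\mathfrak H'=\mathcal K'+\nabla'\phi$ and $|\bar\partial^\alpha\phi|_{1/2}\le C\|\nabla\bar\partial^\alpha\phi\|$. Lemma 12(iii) now yields $[r_j]\le C\mathcal N_k$.

Therefore $\mathcal R\le C\mathcal N_k\le C(1+\|\dot W\|)$, and (41) follows from Theorem 5. □

## 10. Existence of a smooth solution

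Fix $T$ so small that Propositions 10 and 11 hold and $CT^{1/3}<c$ in (41).

10.1. **The Galerkin equations.** Choose finite-dimensional spaces $X_1\subset X_2\subset\cdots$ of smooth functions on $\overline{\omega_T}$ vanishing for $t\le0$. We take their union dense, in the $C^2$ norm, among the $C^2$ functions vanishing for $t\le0$. Give $X_n$ the Hilbert norm $|\cdot|_{1/2}$. On its closed unit ball define $\mathcal G_n(\psi)\in X_n$ by

$$(\mathcal G_n(\psi),\eta)_{X_n}=\langle Pg,M\eta\rangle\qquad\forall\eta\in X_n,$$

where $g$ and $M$ are those associated with $\psi$.

By Proposition 10, $Pg$ depends on $\psi$ continuously in the weak topology of $L^2$, and $M\eta$ continuously in $C^0$. So $\mathcal G_n$ is continuous. By (41), $(\mathcal G_n(\psi),\psi)_{X_n}>0$ on the unit sphere. Hence $\mathcal G_n$ has a zero $\psi_n$: otherwise Brouwer's theorem would give a fixed point of $-\mathcal G_n/|\mathcal G_n|_{1/2}$, contradicting this inequality (cf. [8, Chapter 1]). Thus

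$$\langle Pg_n,M_n\eta\rangle=0\qquad\forall\eta\in X_n.\tag{44}$$

Taking $\eta=\psi_n$ and using (41), we get $\|\dot W_n\|\le1$. By (36), (38) and (40),

$$\|W_n\|_k+\|\partial_1q_n\|_{k-1}+\|\mathcal H_n\|_{H^k}+\|\varphi_n\|_{H^k}+\|\nabla\Psi_n\|_{H^k}\le C.\tag{45}$$

10.2. **Passage to the limit.** A subsequence of $(W_n,\mathcal H_n,\varphi_n)$ converges weakly in these norms, and strongly in $C^3\times C^3\times H^{k-1}$. The coefficients of $M_n$ then converge in $C^2$. The limit satisfies (6), (7), (9) and (10), and it is a basic state. By (12),

$$U=RW\in H_*^k,\qquad\mathcal H\in H^k,\qquad\varphi\in H^k.$$

It remains to prove (8). Let $w_n=(\partial_t+\Lambda)^{k-1}g_n$. By (45), $w_n$ is the difference of the traces of two functions bounded in $H^1(Q_T^\pm)$. Hence $w_n$ converges weakly in $H^{1/2}(\omega_T)$ to $w=(\partial_t+\Lambda)^{k-1}g$. Likewise $g\in H^{k-1}(\omega_T)$.

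By (39), $w_n(0)=0$. Integrate by parts once in (44) and let $n\to\infty$:

$$\int_0^T\!\!\int_\Gamma w\,(\Lambda-\partial_t)\big((T-t)M\eta\big)=0 .$$

By density, this holds for every $\eta\in C^2$ vanishing for $t\le0$. Given $u\in C_0^\infty((0,T)\times\Gamma)$, the method of characteristics provides such an $\eta$ with $M\eta=u/(T-t)$. Therefore $(\partial_t+\Lambda)w=0$ on $(0,T)\times\Gamma$.

Each Fourier coefficient of $w$ in $x'$ is thus a multiple of an exponential for $t>0$. For $t<0$ it agrees with the coefficient of $w_1$, which is continuous and vanishes at $t=0$. A function $f\in H^{1/2}(-T_1,T)$ cannot have a jump, since a jump makes

$$\iint\frac{|f(t)-f(s)|^2}{|t-s|^2}\,ds\,dt$$

diverge. Hence $w=0$ for $t>0$.

Finally, $g$ agrees with $g_1$ for $t<0$, so $\partial_t^jg(0)=0$ for $j\le k-2$. Each Fourier coefficient of $g$ therefore solves a homogeneous ordinary differential equation of order $k-1$ with zero Cauchy data. Thus $g=0$ on $(0,T)\times\Gamma$, and the existence statement of Theorem 1 is proved.

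## 11. Uniqueness of the smooth solution

Let $(W,\mathcal H,\varphi)$ be the solution just constructed, and let $(\widetilde W,\widetilde{\mathcal H},\tilde\varphi)$ be another one in the class of Theorem 1. Both are of class $C^4$. Let $t_0$ be the largest time up to which they coincide, and suppose that $t_0<T$.

We work on $(t_0,t_0+\tau)$. For small $\tau$ the two solutions are uniformly close there, and by Lemma 3 both satisfy (10). The differences

$$\dot W=W-\widetilde W,\qquad\psi=\varphi-\tilde\varphi,\qquad\dot\phi=\phi-\tilde\phi$$

form a variation of the first solution. Let $\mathcal N_0=\|\dot W\|+|\psi|_{1/2}$. The constants below may depend on the two solutions, but not on $\tau$.

Subtracting the two problems (19) gives $\|\nabla\dot\phi\|\le C\|\nabla\dot\Psi\|\le C\mathcal N_0$. Subtracting the two equations (14) gives

$$L\dot W+G_\mu\partial_\mu\nabla'\dot\Psi+(B_\mu-\widetilde B_\mu)\partial_\mu\widetilde W+(G_\mu-\widetilde G_\mu)\partial_\mu\nabla'\widetilde\Psi=0 .$$

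By (15), the last two terms equal $b\,\partial_t\dot\Psi+O(|\dot W|+|\nabla\dot\Psi|)$, where $b=-\widetilde R^T\widetilde A_0\partial_1\widetilde U$. With this choice of $b$, we have $\|\mathcal L(\dot W,\dot\Psi)\|\le C\mathcal N_0$.

For the three pairs $(F,z)$ of Section 9, put $\dot z=z-\tilde z$ and

$$r_j=F(z)-F(\tilde z)-dF(z)\dot z .$$

Then (24) holds and $\dot g=g-\tilde g=0$. By Taylor's formula, $r_j$ is a quadratic form in $\dot z$ with $C^2$ coefficients. Since $\dot z$ itself is of class $C^2$, the derivative $\bar\partial r_j$ is a $C^1$ matrix times $\dot z$. Also $r_j(t_0)=0$. Hence

$$[r_j]\le C\|\dot z\|_{L^2_tX}\le C\mathcal N_0 .$$

Theorem 5 now gives $c\,\mathcal N_0^2\le C\tau^{1/3}\mathcal N_0^2$. For small $\tau$ this forces $\mathcal N_0=0$, and then $\dot\phi=0$. This contradicts the choice of $t_0$, and Theorem 1 is proved. □

## Appendix A. Properties of the operator $P$

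**Lemma 12.** *Let the time interval be $(-T_1,T)$. The constants below do not depend on $T$.*

(i) *$P$ is a bijection of the space of smooth functions on $\overline{\omega_T}$ vanishing for $t\le0$. Let $X$ be $H^{1/2}(\Gamma)$ or $L^2(\Omega^+)$. If $u$ vanishes for $t<0$ and has $k$ tangential derivatives in $L_t^2X$, then*

$$\sum_{|\alpha|\le k}\|\bar\partial^\alpha u\|_{L_t^2X}\le C\|Pu\|_{L_t^2X}.$$

(ii) *For $f\in C^3(\mathbb T^2)$, the commutator $[\Lambda,f]$ is bounded on $L^2(\mathbb T^2)$ and on $H^{-1/2}(\mathbb T^2)$, with norm at most $C\|f\|_{C^3}$.*

(iii) *Let $X$ be $L^2(\Omega^\pm)$ or $H^{-1/2}(\Gamma)$. Let $F$ be smooth near a compact set containing the range of $z$, and let $|\bar\partial^\alpha z|\le K$ for $|\alpha|\le m-4$. Then*

$$[PF(z)-dF(z)Pz]\le C(K)\Big(1+\sum_{|\alpha|\le k}\|\bar\partial^\alpha z\|_{L_t^2X}\Big).$$

*Proof.* (i) The inverse of $\partial_t+\Lambda$ is $f\mapsto\int_0^te^{-(t-s)\Lambda}f(s)\,ds$. When $\|(\partial_t+\Lambda)u\|^2_{L^2_tX}$ is expanded, the cross term is $\|\Lambda^{1/2}u(T)\|_X^2\ge0$. So $(\partial_t+\Lambda)u$ controls both $\partial_tu$ and $\Lambda u$. Iterate this $k$ times.

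(ii) The symbol $\lambda$ of $\Lambda$ satisfies $|\lambda(n)-\lambda(l)|\le C|n-l|$ and $\lambda(l)\le C\lambda(n)\lambda(n-l)$. By Young's inequality for Fourier series, both operator norms are at most

$$C\sum_n\lambda(n)^{3/2}|\hat f(n)|\le C\|f\|_{H^3(\mathbb T^2)}.$$

(iii) Put $r=PF(z)-dF(z)Pz$ and $r^\alpha=\bar\partial^\alpha F(z)-dF(z)\bar\partial^\alpha z$. By (43),

$$r=\sum_{|\alpha|\le k}c_\alpha r^\alpha+\sum_{|\alpha|\le k-1}d_\alpha\big(\Lambda r^\alpha+[\Lambda,dF(z)]\bar\partial^\alpha z\big).$$

It suffices to bound $r$ and $\bar\partial r$ in $L_t^2X$, because the time interval has length at least $T_1$ and the supremum then follows by Sobolev's imbedding. The commutator terms and their first tangential derivatives are bounded by (ii). The function $r^0$ has two bounded tangential derivatives.

Since $\|\Lambda u\|_X\le\|u\|_X+\|\nabla'u\|_X$, it remains to bound $\bar\partial^\beta r^\alpha$ for $\alpha\ne0$ and $|\alpha|+|\beta|\le k+1$. This is a sum of terms

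$$d^lF(z)(\bar\partial^{\alpha_1}z,\dots,\bar\partial^{\alpha_l}z),\qquad l\ge2,\quad|\alpha_i|\ge1,\quad\sum_i|\alpha_i|\le k+1 .$$

The highest factor has order at most $k$. Each of the others has order at most $\lfloor(m+3)/2\rfloor\le m-5$, so it is bounded and Lipschitz in $x'$. It is therefore a bounded multiplier on $X$. □

## References

[1] S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. Partial Differential Equations* 14 (1989), 173–230.

[2] I. B. Bernstein, E. A. Frieman, M. D. Kruskal, R. M. Kulsrud, An energy principle for hydromagnetic stability problems, *Proc. Roy. Soc. London Ser. A* 244 (1958), 17–40.

[3] S. Chen, Initial boundary value problems for quasilinear symmetric hyperbolic systems with characteristic boundary, *Front. Math. China* 2 (2007), 87–102.

[4] J.-F. Coulombel, A. Morando, P. Secchi, P. Trebeschi, A priori estimates for 3D incompressible current-vortex sheets, *Comm. Math. Phys.* 311 (2012), 247–275.

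[5] T. Kato, C. Y. Lai, Nonlinear evolution equations and the Euler flow, *J. Funct. Anal.* 56 (1984), 15–28.

[6] D. Lannes, Well-posedness of the water-waves equations, *J. Amer. Math. Soc.* 18 (2005), 605–654.

[7] H. Lindblad, J. Zhang, Anisotropic regularity of the free-boundary problem in compressible ideal magnetohydrodynamics, *Arch. Ration. Mech. Anal.* 247 (2023); arXiv:2106.12173.

[8] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, Paris, 1969.

[9] J.-L. Lions, E. Magenes, *Non-homogeneous boundary value problems and applications*, Vol. I, Springer, 1972.

[10] M. Ohno, Y. Shizuta, T. Yanagisawa, The initial boundary value problem for linear symmetric hyperbolic systems with boundary characteristic of constant multiplicity, *J. Math. Kyoto Univ.* 35 (1995), 143–210.

[11] J. Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, *Trans. Amer. Math. Soc.* 291 (1985), 167–187.

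[12] P. Secchi, The initial-boundary value problem for linear symmetric hyperbolic systems with characteristic boundary of constant multiplicity, *Differential Integral Equations* 9 (1996), 671–700; see also Linear symmetric hyperbolic systems with characteristic boundary, *Math. Methods Appl. Sci.* 18 (1995), 855–870.

[13] P. Secchi, Y. Trakhinin, Well-posedness of the linearized plasma-vacuum interface problem, *Interfaces Free Bound.* 15 (2013), 323–357.

[14] P. Secchi, Y. Trakhinin, Well-posedness of the plasma-vacuum interface problem, *Nonlinearity* 27 (2014), 105–169. We follow the numbering of arXiv:1301.5238.

[15] P. Secchi, Y. Trakhinin, T. Wang, On vacuum free boundary problems in ideal compressible magnetohydrodynamics, *Bull. Lond. Math. Soc.* 55 (2023), 2087–2111.

[16] P. Secchi, Y. Trakhinin, T. Wang, Stability and existence of relativistic plasma-vacuum interfaces, arXiv:2604.26864.

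[17] Y. Sun, W. Wang, Z. Zhang, Well-posedness of the plasma-vacuum interface problem for ideal incompressible MHD, *Arch. Ration. Mech. Anal.* 234 (2019), 81–113.

[18] Y. Trakhinin, On the well-posedness of a linearized plasma-vacuum interface problem in ideal compressible MHD, *J. Differential Equations* 249 (2010), 2577–2599.

[19] T. Yanagisawa, A. Matsumura, The fixed boundary value problems for the equations of ideal magneto-hydrodynamics with a perfectly conducting wall condition, *Comm. Math. Phys.* 136 (1991), 119–140.

[20] J. Zhang, Well-posedness and incompressible limit of current-vortex sheets with surface tension in compressible ideal MHD, arXiv:2312.11254.
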